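\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbf{R}}
\def\1{\mathbf{1}}
\def\al{\alpha}
\def\be{\beta}
\def\pa{\partial}
\def\ep{\epsilon}
\def\de{\delta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\DD{\mathcal{D}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On scaling limits of interrupted random walks in general domains,
related Caputo-type boundary problems and fractional diffusion limits
of kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk with heavy-tailed steps moves in a bounded domain of $\R^d$.
A step that would cross the boundary is cut short there, and the walker is sent
back according to a given wall law. We find the scaling limit of this walk for
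every index $\be\in(0,2)$, without assuming that the domain is convex or that
the steps are isotropic. The limit is a Feller process generated by Kolokoltsov's
multidimensional Caputo operator, and the tail of the wall law selects its
boundary condition. For light tails, in any $C^1$ domain, the limit is universal
and the boundary condition is just a H\"older condition: in the symmetric case
the resolvent equation has exactly one solution with H\"older exponent above
$\be/2$. For heavy tails, in any $C^{1,\ka}$ domain, a Caputo derivative of lower
order vanishes on the boundary. As a consequence we obtain the fractional
diffusion limit of the linear kinetic relaxation equation with diffusive boundary
conditions in all bounded $C^{1,\ka}$ domains.
\end{abstract}

\section{Introduction}

Background on stable processes can be found in \cite{Ber}, and on their relation
to fractional equations and continuous time random walks (CTRW) in \cite{MS}.
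Fractional diffusion in the whole space was derived from kinetic equations in
\cite{MMM} and \cite{JKO}.

Kolokoltsov \cite{Ko} observed that Caputo derivatives describe stable motions
whose jumps are interrupted at a boundary, and used this to define a Caputo
operator in a domain of $\R^d$. He constructed the corresponding process for
orders below one in intervals, half-spaces and bands. He left aside general
domains, the interrupted process of order $\be\in(1,2)$, and the convergence of
random walks. The last question is the one that gives the operator a physical
meaning. In the interior the operator is prescribed by the rule of interruption,
but it admits many boundary conditions, and one wants to know which of them a
given microscopic model produces.

We answer this question for stable motions in smooth domains of arbitrary shape.
To describe the answer (Theorem \ref{thmain}), suppose that the steps are
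attracted to a symmetric $\be$-stable law, and that the steps taken from the wall
have a tail of order $r^{-\ga}$.

If $\ga\ge\be/2$, the limit does not depend on the wall law at all. Its generator
is the Caputo operator restricted to functions that are H\"older continuous with
an exponent above $\be/2$, and no other boundary condition is imposed. This case
includes the walk of \cite{Ko}, which uses the same law at the wall as inside.

If $\ga<\be/2$, the wall law survives in the limit. The boundary condition is the
vanishing of a Caputo derivative of order $\ga$.

The diffusive boundary condition of kinetic theory corresponds to $\ga=\be-1$.
We thus obtain its fractional diffusion limit in every bounded $C^{1,\ka}$ domain
(Theorem \ref{thkin}).

The closest earlier work is the following. Interrupted jumps in a half-space
appear in \cite{BCGJ} under the name `fleas on the window'. On a half-line,
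reflected one-sided stable processes are treated in \cite{BKMSS}, and the two ways
of leaving the boundary, continuously or by a jump, are known from the theory of
recurrent extensions \cite{Riv}. Cesbron, Mellet and Puel identified the limit
equation for the diffusive boundary condition in a half-space, leaving open the
uniqueness needed for full convergence \cite{CMP1}, and they proved convergence on
an interval \cite{CMP2}. B\'ethencourt and Fournier \cite{BF} proved convergence
for isotropic laws in strongly convex domains, constructing the limits by
concatenation of excursions. In that setting the two types of limit are due to
them. As far as we know, no such limit theorem was available in non-convex domains
or for anisotropic laws. The description of the generators by H\"older regularity
also seems to be new. Unlike \cite{Ko}, we do not allow the jump kernel to depend
on the position.

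In a non-convex domain the end point of an interrupted jump is a discontinuous
function of its starting point, which is an obstacle to pathwise constructions.
We work instead with resolvents. The idea is that the boundary acts at a critical
H\"older exponent, $\be/2$ or $\ga$, which is less than one. We construct a
solution of the limit problem with regularity above this exponent. Near the
boundary its increments are then negligible against explicit Lyapunov functions of
the walk, and convergence follows from the maximum principle, with no analysis of
the microscopic boundary layer. We borrow three tools: blow-up arguments and powers
of the distance as barriers (see \cite{RS}, \cite{DRSV} for the Dirichlet problem),
the translation argument from the proof of the Choquet--Deny theorem, and the
half-relaxed limits of \cite{BP}, \cite{BS}.

Section \ref{secprel} collects the required facts on stable motions stopped at a
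boundary. Section \ref{secwalk} introduces the walks, states the main theorem and
builds the Lyapunov functions. Section \ref{secproof} contains the proof and the
applications. Two geometric estimates are proved in the Appendix.

The indicator of a set $M$ is written $\1_M$, the scalar product $(x,y)$ and the
supremum norm $\|\cdot\|$. Positive constants $c,C$ may change from line to line.

\section{Preliminaries: stable motions and interrupted jumps}
\label{secprel}

Let $d\ge2$ and $\be\in(0,2)$. Let $Z$ be a strictly $\be$-stable L\'evy process in
$\R^d$, symmetric if $\be=1$, with L\'evy measure
\[
\nu(dy)=a(y/|y|)\,|y|^{-d-\be}\,dy,
\]
where $a$ is measurable and lies between two positive constants. Its generator is
\begin{equation}
\label{eqL}
Lf(x)=(b,\nabla f(x))+\int[f(x+y)-f(x)-(y,\nabla f(x))\1_{|y|\le1}]\,\nu(dy).
\end{equation}
The law of $Z_t$ has a density and full support, and $Z_t^*=\sup_{s\le t}|Z_s|$ has
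moments of all orders less than $\be$. Put $T_r=\inf\{t:|Z_t|\ge r\}$.

Let $D$ be a bounded $C^1$ domain with inner unit normal $n(z)$. Let $d_D$ be the
signed distance to $\pa D$, positive in $D$. Uniformly in $z\in\pa D$,
\begin{equation}
\label{eqflat}
d_D(x)=(x-z,n(z))+o(|x-z|),\quad x\to z.
\end{equation}
If $D$ is of class $C^{1,\ka}$, $\ka\in(0,1)$, the remainder is
$O(|x-z|^{1+\ka})$ for all $x$. If $x_k\in\bar D$ and $r_k\to0$, then along a
subsequence the domains $D_k=(D-x_k)/r_k$ converge to a half-space or to $\R^d$, in
the sense of locally uniform convergence of signed distances (to $+\infty$ in the
second case). The definitions below are also used for $D_k$ and for these limits.

For $x\in\bar D$ and a unit vector $e$ let $\ell(x,e)=\inf\{t>0:x+te\notin D\}$,
with the convention that $\ell(x,e)=0$ if $x\in\pa D$ and $(e,n(x))\le0$. The end
point of an interrupted jump is
\[
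R(x,te)=x+\min(t,\ell(x,e))\,e,\quad t\ge0.
\]
For every $x\in\bar D$ the map $R$ is continuous at $(x,y)$ for $y=0$ and for almost
every $y$ (Proposition \ref{propcont}). The Caputo operator is defined for
$f\in C^2(D)\cap C(\bar D)$ and $x\in D$ by
\begin{equation}
\label{eqA}
Af(x)=(b,\nabla f(x))+\int[f(R(x,y))-f(x)-(y,\nabla f(x))\1_{|y|\le1}]\,\nu(dy).
\end{equation}
In the notation of \cite{Ko} this is $A_{D\star}$ for $\be<1$ and $\tilde A_D$ for
$\be>1$.

For $x\in D$ let $\tau$ be the first time $t$ at which the segment
$[x+Z_{t-},x+Z_t]$ is not contained in $D$. Put $X^x_t=x+Z_t$ for $t<\tau$. For
$t\ge\tau$ let $X^x_t$ be the first point of $\pa D$ on the segment corresponding to
$\tau$. Thus $|X^x_t-x|\le Z^*_{t\wedge\tau}$. By It\^o's formula and the
compensation formula,
\begin{equation}
\label{eqDynkin}
\E f(X^x_{T_r})=f(x)+\E\int_0^{T_r}Af(x+Z_s)\,ds,\quad r<d_D(x).
\end{equation}
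In unbounded domains this holds for $f$ growing like a power less than $\be$.

As in \cite{Ko}, equations are understood through the stopped process. For a Borel
function $u$ on $\bar D$ and a bounded Borel function $g$, we say that
\emph{$Au=g$ in $D$} if
\begin{equation}
\label{eqmart}
u(X^x_t)-\int_0^{t\wedge\tau}g(X^x_s)\,ds
\end{equation}
is a martingale for every $x\in D$. This agrees with \eqref{eqA} when
$u\in C^2(D)\cap C(\bar D)$ and $Au$ is bounded. A continuous $g$ is determined by $u$.
Let $\la>0$. By the Markov property and integration by parts, a bounded $u$ solves
$\la u-Au=h$ in $D$, $u=\phi$ on $\pa D$, if and only if it has these boundary values and
\begin{equation}
\label{eqDir}
u(x)=\E\Big[e^{-\la\tau}\phi(X^x_\tau)+\int_0^\tau e^{-\la s}h(X^x_s)\,ds\Big],
\quad x\in D.
\end{equation}

For a unit vector $n$ define the critical exponents
\[
p(n)=\be\,\P\big((Z_1,n)<0\big),\qquad p_-=\min_n p(n),\qquad p_+=\max_n p(n).
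\]
For symmetric $Z$ they all equal $\be/2$. The process $\xi_t=s+(Z_t,n)$, $s>0$, is
stable with jumps of both signs, and we use the following classical facts about it
(see \cite[Ch. VIII]{Ber} and \cite{Rog}). One has $0<p(n)<1\wedge\be$ and
$p(n)+p(-n)=\be$, so that
\begin{equation}
\label{eqp}
\max(0,\be-1)<p_-\le p_+<1\wedge\be.
\end{equation}
The process $\xi$ leaves $(0,\infty)$ at a finite time $\tau_0$, and
$\inf_{t<\tau_0}\xi_t>0>\xi_{\tau_0}$ almost surely. For $M>s$, its position at the
exit from $(0,M)$ has on $(M,\infty)$ the density (Rogozin's formula, with $p=p(n)$)
\begin{equation}
\label{eqRog}
\frac{\sin\pi(\be-p)}{\pi}\,\frac{s^p(M-s)^{\be-p}}{y^p(y-M)^{\be-p}(y-s)}.
\end{equation}

\begin{prop}
\label{propline}
(i) Let $v\in C(\R)$ vanish on $(-\infty,0]$ and satisfy $|v(s)|\le C(1+|s|)^\theta$
with $\theta<\be$. If $v(\xi_{t\wedge\tau_0})$ is a martingale for every starting
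point $s>0$, then $v$ is a multiple of $s_+^{p(n)}$.

(ii) For $0<q<\be$ and $(x,n)>0$ one has $L[(\cdot,n)_+^q](x)=c(q,n)(x,n)^{q-\be}$,
where $c(q,n)$ has the sign of $q-p(n)$.
\end{prop}

\begin{proof}
(i) Optional stopping and \eqref{eqRog} give
\[
s^{-p}v(s)=CM^{-p}\int_1^\infty
\frac{v(Mt)\,(1-s/M)^{\be-p}}{t^p(t-1)^{\be-p}(t-s/M)}\,dt.
\]
For $s<M/2$ the derivative of the right-hand side in $s$ is $O(M^{\theta-p-1})$.
This tends to zero as $M\to\infty$, because $\theta<\be<p+1$.

(ii) The formula follows by scaling. By \eqref{eqL}, the function $q\mapsto c(q,n)$ is
convex, has a negative limit as $q\to0$, and tends to $+\infty$ as $q\to\be$. Hence it
has a single zero $q_0$, where it changes sign. By It\^o's formula and localization,
$s_+^{q_0}$ satisfies the assumptions of (i). Therefore $q_0=p(n)$.
\end{proof}

We call functions $v_k$ \emph{asymptotically equicontinuous} on sets $E_k$ if
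$v_k(y_k)-v_k(y'_k)\to0$ whenever $y_k,y'_k\in E_k$ and $|y_k-y'_k|\to0$.

\begin{prop}
\label{propequi}
Let $D_k=(D-x_k)/r_k$ with $0<r_k\le1$, and let $0\le\theta<\be$. Suppose that
$Av_k=g_k$ in $D_k$ with $\|g_k\|\le C$, and that
$|v_k(x)-v_k(y)|\le C(1+|x-y|)^\theta$ on $\bar D_k$.

(i) For each $c>0$ the $v_k$ are asymptotically equicontinuous on $\{d_{D_k}\ge c\}$.

(ii) If they are asymptotically equicontinuous on $\pa D_k$, then they are so on
$\bar D_k$.
\end{prop}

\begin{proof}
(i) Let $d_{D_k}(y_k)\ge c$. The functions
$f_k(y)=[v_k(y_k+y)-v_k(y_k)]\1_{|y|<c}$ are uniformly bounded. For $|y|<c/2$,
\eqref{eqmart} gives
\[
|f_k(y)-\E f_k(y+Z_t)|\le Ct+C\,\E[(1+Z_t^*)^\theta;\ Z_t^*\ge c/2].
\]
The right-hand side tends to zero with $t$. For fixed $t$ the functions
$y\mapsto\E f_k(y+Z_t)$ are equicontinuous, since $Z_t$ has a density.

(ii) In view of (i), it suffices to show that $v_k(y_k)-v_k(z_k)\to0$ when
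$y_k\in D_k$, $z_k\in\pa D_k$ and $|y_k-z_k|\to0$. By \eqref{eqflat}, the complement of
$D_k$ contains a truncated cone of fixed size with vertex $z_k$. We may assume that
the directions of the axes converge. By scaling and the zero-one law, $Z$ visits any
open cone with vertex $0$ at arbitrarily small times. Hence, for the process started at
$y_k$ in $D_k$, almost surely $\tau\to0$, $X_1^{y_k}\in\pa D_k$ for large $k$, and
$X_1^{y_k}-z_k\to0$. Now apply \eqref{eqmart} with $t=1$ and dominated convergence.
\end{proof}

Taking constant sequences, we see that the solution \eqref{eqDir} belongs to
$C(\bar D)$ whenever $\phi\in C(\pa D)$ and $h$ is bounded.

\section{Interrupted random walks and their boundary conditions}
\label{secwalk}

\subsection{The walks and their limits}

Let $Y$ be a random vector whose independent copies satisfy
\begin{equation}
\label{eqattr}
k^{-1/\be}(Y_1+\dots+Y_k)\Rightarrow Z_1.
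\end{equation}
A \emph{wall law} is a probability kernel $G_z(dw)$ from $\pa D$ to $\R^d$ such that,
for some $c_0>0$ and all $z$,
\begin{equation}
\label{eqnondeg}
G_z\{w:\ (w,n(z))\ge c_0,\ |w|\le1/c_0\}\ge c_0.
\end{equation}
The \emph{interrupted walk} $S^\ep_0,S^\ep_1,\dots$ is the Markov chain on $\bar D$ that
moves from $x\in D$ to $R(x,\ep Y)$, and from $z\in\pa D$ to $R(z,\ep W)$, where $W$ has
law $G_z$. We consider two conditions on the tail of $G_z$.

\medskip
(L) $\sup_z\int|w|^\ga G_z(dw)<\infty$ for some $\ga>p_+$.

\medskip
(P$_\ga$) The domain is of class $C^{1,\ka}$, and $G_z\{|w|>r\}\le Cr^{-\ga}$ for all
$z$ and $r$. As $\ep\to0$ and $z'\to z$, the measures $\ep^{-\ga}G_{z'}(\cdot/\ep)$
converge vaguely on $\R^d\setminus\{0\}$ to a non-zero measure
\begin{equation}
\label{eqmu}
\mu_z(dw)=\om(z,w/|w|)\,|w|^{-d-\ga}\,dw.
\end{equation}
Here $\om$ is bounded, $\om(z,e)=0$ for $(e,n(z))\le0$, and
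$\int|\om(z,e)-\om(z',e)|\,de\le C|z-z'|^\ka$.

\medskip
We call the wall \emph{light} if (L) holds, or if $Z$ is symmetric and (P$_{\be/2}$)
holds. We call it \emph{heavy} if (P$_\ga$) holds with $0<\ga<p_-$. If $G_z$ is the law
of $Y$, as in \cite{Ko}, then \eqref{eqnondeg} and (L) hold, since $p_+<\be$.

Under (P$_\ga$) we use the Caputo derivative of order $\ga$ at a boundary point,
\[
Nu(z)=\int[u(R(z,w))-u(z)]\,\mu_z(dw),
\]
and we write $N_su(z)$ for the same integral over $\{|w|>s\}$. With $C^\theta$ denoting
the H\"older spaces, set
\begin{align*}
\DD_\star&=\{u:\ u\in C^\theta(\bar D)\text{ for some }\theta>p_+,\ \ Au\in C(\bar D)\},\\
\DD_\mu&=\{u:\ u\in C^\theta(\bar D)\text{ for some }\theta>\ga,\ \ Au\in C(\bar D),\ \
Nu=0\text{ on }\pa D\}.
\end{align*}

\begin{theorem}
\label{thmain}
Let $D$ be a bounded $C^1$ domain and assume \eqref{eqattr}. Put $\DD=\DD_\star$ for a
light wall and $\DD=\DD_\mu$ for a heavy wall.

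(i) For all $\la>0$ and $h\in C(\bar D)$ the equation $\la u-Au=h$ has exactly one
solution in $\DD$. Moreover, $\DD_\star\subset C^\theta(\bar D)$ for every
$\theta<1\wedge\be$.

(ii) The operator $A$ with domain $\DD$ is the generator of a conservative Feller process
$\Xi$ on $\bar D$. This process spends zero time on $\pa D$.

(iii) If $S_0^\ep\Rightarrow\Xi_0$ as $\ep\to0$, then
$(S^\ep_{[t\ep^{-\be}]})_{t\ge0}\Rightarrow\Xi$ in the Skorokhod topology $J_1$.
\end{theorem}

\begin{remark}
For symmetric $Z$ every exponent $\ga>0$ in (P$_\ga$) is covered. For non-symmetric $Z$
the theorem says nothing about $p_-\le\ga\le p_+$.
\end{remark}

\begin{remark}
A light wall may push the walker along the boundary in any way without affecting the
limit, so it produces no analog of oblique reflection. Light and heavy walls do give
different processes. Indeed, $\DD_\star$ contains $C_c^2(D)$ by Proposition
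\ref{propcont}, whereas $N$ does not vanish on $C_c^2(D)$.
\end{remark}

\subsection{Lyapunov functions}

Let $P_\ep$ be the transition operator of the walk, and put
$A_\ep=\ep^{-\be}(P_\ep-1)$ and $A_0=A$. Let $\nu_\ep=\ep^{-\be}\P(\ep Y\in\cdot)$ and
$b_\ep=\int_{|y|\le1}y\,\nu_\ep(dy)$. Let $L_\ep$ be \eqref{eqL} with $b_\ep,\nu_\ep$ in
place of $b,\nu$; it generates a compound Poisson process $Z^\ep$. Put $L_0=L$ and
$\nu_0=\nu$. By \eqref{eqattr} and the classical limit theory \cite[Ch. 15]{Kal}, as
$\ep\to0$ we have $Z^\ep\Rightarrow Z$ in $J_1$, $b_\ep\to b$, and $\nu_\ep\to\nu$ vaguely
on $\R^d\setminus\{0\}$. Also $\P(|Y|>r)\le Cr^{-\be}$. Hence the $b_\ep$ are bounded and,
for all $\ep\ge0$, $r>0$ and $0\le q<\be$,
\begin{equation}
\label{eqtails}
\int_{|y|\le r}|y|^2\nu_\ep(dy)\le Cr^{2-\be},\qquad
\int_{|y|>r}|y|^q\nu_\ep(dy)\le C_q\,r^{q-\be}.
\end{equation}
For $x\in D$, $r>0$ and $\ep\ge0$ we have the scaling identity
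\begin{equation}
\label{eqscale}
A_\ep f(x)=r^{-\be}L_{\ep/r}[f(R(x,r\,\cdot))](0).
\end{equation}

We need a smooth version of $d_D$. Take a regularized distance $\Delta\in C^\infty(D)$
with $cd_D\le\Delta\le d_D/2$ and $|\nabla^j\Delta|\le C_jd_D^{1-j}$
(see \cite[Ch. VI]{St}), and a smooth radial probability density $\chi$ supported in the
unit ball. Set
\[
\rho(x)=\int d_D(x+\Delta(x)y)\chi(y)\,dy\quad(x\in D),\qquad
\rho=0\ \text{ on }\pa D.
\]
Then $d_D/2\le\rho\le3d_D/2$. Writing the integral in the variable $x+\Delta(x)y$ and
differentiating the kernel gives $|\nabla^j\rho|\le C\rho^{1-j}$ for $j=1,2$. In
particular, $\rho$ is Lipschitz on $\bar D$. The averaging preserves affine functions, so
$\rho$ satisfies \eqref{eqflat} on $\bar D$, with a remainder of the same order.

\begin{prop}
\label{proplyap}
Let $0<q<1\wedge\be$.

(i) If $f=\rho^q$, or $f=|\cdot-z|^q$ with $z\in\pa D$, then
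$|A_\ep f|\le C(\rho+\ep)^{q-\be}$ in $D$ for all $\ep\ge0$.

(ii) If $q>p_+$, there are $c,r_0>0$ and $\La\ge1$ such that
$A_\ep\rho^q\ge c\rho^{q-\be}$ on $\{\La\ep<\rho<r_0\}$ for all $\ep\ge0$. If $q<p_-$, the
same holds with the inequality $A_\ep\rho^q\le-c\rho^{q-\be}$.

(iii) If $q>p_+$, there is $K>0$ such that, for small $\ep>0$, the function
$V_\ep=\max(\rho,\La\ep)^q+K\ep^q\1_D$ satisfies
\[
A_\ep V_\ep\ge c(\rho+\ep)^{q-\be}-C\quad\text{on }\bar D.
\]

(iv) If $q<p_-$, there is $K>0$ such that, for small $\ep>0$, the function
$\tilde V_\ep=\rho^q+K\ep^q\1_D$ satisfies
\[
A_\ep\tilde V_\ep\le C-c(\rho+\ep)^{q-\be}\quad\text{in }D.
\]
\end{prop}

\begin{proof}
(i) Both functions lie in $C^q(\bar D)$, so $|A_\ep f|\le C\ep^{q-\be}\E|Y|^q$ for
$\ep>0$. Next let $r=d_D(x)$ and $\phi(y)=r^{-q}f(R(x,ry))$. Then
$|\phi(y)-\phi(0)|\le C|y|^q$, and the first two derivatives of $\phi$ are bounded by $C$
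on $\{|y|\le1/2\}$. By \eqref{eqtails} and \eqref{eqscale}, $|A_\ep f(x)|\le Cr^{q-\be}$.

(ii) Let $x_k\to z\in\pa D$, $r_k=d_D(x_k)>0$ and $\ep_k/r_k\to0$. Put $n=n(z)$ and
$\phi_k(y)=r_k^{-q}\rho^q(R(x_k,r_ky))$. We claim that $\phi_k(y)\to(1+(y,n))_+^q$
locally uniformly. Indeed, fix $\eta>0$ and let $y$ range over a bounded set. If
$1+(y,n)\ge\eta$, then by \eqref{eqflat} the jump is not interrupted for large $k$, and the
convergence follows from \eqref{eqflat} for $\rho$. If $1+(y,n)<\eta$, then
$0\le\phi_k(y)\le(\eta+o(1))^q$, whether the jump is interrupted or not.

The bounds in the proof of (i) now give $\nabla\phi_k(0)\to qn$. Together with
\eqref{eqtails} they control the small and the large jumps uniformly in $k$. Therefore
\[
r_k^{\be-q}A_{\ep_k}\rho^q(x_k)=L_{\ep_k/r_k}\phi_k(0)\to c(q,n).
\]
The assertion follows by contradiction from Proposition \ref{propline} (ii).

(iii) For large $M$, the probability that $M\le|Y|\le2M$ and $(Y,n)\ge|Y|/2$ is bounded
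below uniformly in the unit vector $n$, because $\nu_\ep\to\nu$. By \eqref{eqflat}, there is
therefore $c_1>0$ with the following property for small $\ep$. From any $x\in D$ with
$\rho(x)\le\La\ep$, one step leads to $\{\rho\ge2\La\ep\}$ with probability at least $c_1$,
and to $\pa D$ with probability at least $c_1$.

At such a point the first term of $V_\ep$ is minimal, so
$A_\ep V_\ep\ge(c_1(2^q-1)-K)\ep^{q-\be}$. At a point with $\rho>\La\ep$,
\[
A_\ep V_\ep\ge A_\ep\rho^q-CK\ep^q\rho^{-\be}\ge A_\ep\rho^q-CK\rho^{q-\be},
\]
and we use (ii) if $\rho<r_0$ and (i) otherwise. For small $K$ this proves the bound in $D$.
On $\pa D$ the function $V_\ep$ is minimal, and by \eqref{eqnondeg} and \eqref{eqflat} the
walk enters $D$ with probability at least $c_0$. Hence
$A_\ep V_\ep\ge c_0K\ep^{q-\be}$ there.

(iv) In $D$ we have $A_\ep\1_D\le0$, and $A_\ep\1_D\le-c_1\ep^{-\be}$ where $\rho\le\La\ep$.
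Take $K$ large and use (i) and (ii).
\end{proof}

\section{Well-posedness, convergence and examples}
\label{secproof}

\subsection{The case of a half-space}

Let $H=\{x:(x,n)>0\}$. The following Liouville theorem will be applied to blow-ups.

\begin{prop}
\label{propliou}
Let $0<\theta<1\wedge\be$ and $m\ge0$, and let $O$ be $\R^d$ or $H$. Let $v$ be uniformly
continuous on $\bar O$, with
\[
Av=0\ \text{ in }O,\qquad|v(x)-v(y)|\le(|x-y|+m)^\theta.
\]
If $O=H$, assume one of the following conditions:

(a) $m=0$ and $\theta>p(n)$;

(b) $m>0$ and $v(z+mn)=v(z)$ for $z\in\pa H$;

(c) $0<\ga<\theta<p(n)$, and there is a non-zero measure $\mu$ of the form \eqref{eqmu},
carried by $H$, such that for all $z,\eta\in\pa H$
\[
\int_{|w|>m}[f(z+w)-f(z)]\,\mu(dw)=0,\quad\text{where }f=v(\cdot+\eta)-v.
\]
Then $v$ is constant.
\end{prop}

\begin{proof}
Let $f=v(\cdot+\eta)-v$, where $\eta\in\R^d$ if $O=\R^d$, and $\eta\in\pa H$ if $O=H$. Then
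$f$ is bounded and $Af=0$. If $f$ is constant, it vanishes, because $v$ grows sublinearly.

If $O=\R^d$, then $f(x)=\E f(x+t^{1/\be}Z_1)$. Since $Z_1$ has a density, letting
$t\to\infty$ shows that $f$ is constant. This settles the first case.

Let $O=H$ and $S=\sup f$. Since $f(x)=\E f(X^x_\tau)$, there are $z_k\in\pa H$ with
$f(z_k)\to S$. A subsequence of $v(\cdot+z_k)-v(z_k)$ converges locally uniformly, and by
dominated convergence its limit satisfies all the assumptions. So, in proving that $S=0$, we
may assume that $f(0)=S$. It is then enough to show that $f$ is constant.

Suppose it is not. For $x\in H$ and small $r$, the law of $X^x_{T_r}$ charges every open
subset of $H$ outside the ball of radius $r$ around $x$. Hence $f<S$ everywhere in $H$. This
contradicts (b) and (c) at $z=0$.

In case (a) take $q\in(p(n),\theta)$ and put $\Phi(x)=s^q-|x|^\theta$, where $s=(x,n)$. By
Proposition \ref{propline} (ii) and the proof of Proposition \ref{proplyap} (i), there is
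$s_0\in(0,1)$ such that
\[
A\Phi\ge c(q,n)s^{q-\be}-Cs^{\theta-\be}>0\quad\text{for }0<s<s_0.
\]
Also $\Phi\le0$ on $\pa H$ and for $|x|\ge1$. Choose $c>0$ such that $f+c\Phi\le S$ on the
compact set $\{s\ge s_0,\ |x|\le1\}$. By \eqref{eqDynkin}, the function $f+c\Phi$ cannot
attain its maximum in $\{0<s<s_0\}$. Therefore $f+c\Phi\le S$ everywhere, and
\[
c(s^q-s^\theta)\le f(0)-f(sn)\le2s^\theta.
\]
This is false for small $s$.

Thus $S=0$ for every $\eta\in\pa H$, which means that $v$ depends only on $s$. By Proposition
\ref{propline} (i), $v=v(0)+c's^{p(n)}$ for a real number $c'$. Finally $c'=0$. In case (a)
this follows on letting $s\to0$, in case (b) on taking $s=m$, and in case (c) on letting
$s\to\infty$.
\end{proof}

\subsection{Existence of H\"older continuous solutions}

Under (P$_\ga$) put $\sigma=\min(\ga/3,\ka/6)$.

\begin{prop}
\label{propexist}
Let $\la>0$ and $h\in C(\bar D)$.

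(i) If $p_+<\theta<1\wedge\be$, the equation $\la u-Au=h$ has a solution
$u\in C^\theta(\bar D)$.

(ii) If the wall is heavy and $\ga<\theta<\min(p_-,\ga+\sigma)$, it has a solution
$u\in C^\theta(\bar D)$ with $Nu=0$.
\end{prop}

\begin{proof}
\emph{Step 1: approximate problems.} For small $\de>0$ define a probability kernel $K_\de$
from $\pa D$ to $\bar D$ by
\[
K_\de u(z)=u(z+\de n(z))\quad\text{in case (i)},
\]
\[
K_\de u(z)=\frac{1}{\mu_z\{|w|>\de\}}\int_{|w|>\de}u(R(z,w))\,\mu_z(dw)
\quad\text{in case (ii)}.
\]
It maps $C(\bar D)$ to $C(\pa D)$, in case (ii) by Proposition \ref{propcont}. Moreover,
$K_\de(z,D)>0$ for all $z$ by \eqref{eqflat}. In case (ii) this uses that $\om$ is bounded and
$\inf_z\int\om(z,e)\,de>0$.

Write $u^\phi$ for the solution \eqref{eqDir}. The function $x\mapsto\E e^{-\la\tau}$,
extended by $1$ to $\pa D$, is continuous on $\bar D$ and less than $1$ in $D$. Hence
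$\phi\mapsto K_\de u^\phi$ is a strict contraction of $C(\pa D)$. It preserves the ball of
radius $\|h\|/\la$. Its fixed point gives $u_\de\in C(\bar D)$ with
\[
\la u_\de-Au_\de=h\ \text{ in }D,\qquad u_\de=K_\de u_\de\ \text{ on }\pa D,\qquad
\|u_\de\|\le\|h\|/\la.
\]
In case (ii) the boundary condition reads $N_\de u_\de=0$.

We shall show that the finite numbers
\[
B_\de=\sup_{x,y\in\bar D}\frac{|u_\de(x)-u_\de(y)|}{(|x-y|+\de)^\theta}
\]
stay bounded as $\de\to0$. This suffices. A subsequence of $u_\de$ then converges uniformly to
some $u\in C^\theta(\bar D)$, and \eqref{eqmart} passes to the limit. In case (ii) we get
$Nu=0$ by dominated convergence, since $\theta>\ga$.

\emph{Step 2: blow-up.} Suppose that $B_k=B_{\de_k}\to\infty$. Choose $x_k,y_k$ for which the
quotient is at least $B_k/2$. Then $r_k=|x_k-y_k|+\de_k\to0$. Put
\[
D_k=\frac{D-x_k}{r_k},\qquad m_k=\frac{\de_k}{r_k},\qquad
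v_k(x)=\frac{u_{\de_k}(x_k+r_kx)-u_{\de_k}(x_k)}{B_kr_k^\theta}.
\]
We may assume that $m_k\to m\in[0,1]$ and that $D_k\to O$, where $O$ is $\R^d$ or a half-space.
We have
\[
|v_k(x)-v_k(y)|\le(|x-y|+m_k)^\theta,\qquad
\|Av_k\|\le2\|h\|r_k^{\be-\theta}/B_k\to0.
\]
Also $v_k(0)=0$, and $|v_k|\ge1/2$ at some point of the closed unit ball.

In case (ii) we need a local form of the boundary condition. For $M>1$ and $z\in\pa D_k$ let
\[
I_k(z)=\int_{m_k<|w|\le M}[v_k(R_k(z,w))-v_k(z)]\,\mu_{x_k+r_kz}(dw),
\]
where $R_k$ is the map $R$ of $D_k$. Since $N_{\de_k}u_{\de_k}=0$,
\[
I_k(z)=-B_k^{-1}r_k^{\ga-\theta}N_{Mr_k}u_{\de_k}(x_k+r_kz).
\]
Let $z_k,z_k'\in\pa D_k$ and $|z_k-z_k'|\le l$, where $1\le l\le M$. Apply Proposition
\ref{proptail} to $u_{\de_k}/B_k$ with $r=lr_k$ and $s=Mr_k$. Since $\theta<\ga+\sigma$, it gives
\begin{equation}
\label{eqI}
\limsup_{k\to\infty}|I_k(z_k)-I_k(z_k')|\le Cl^\theta M^{-\ga}.
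\end{equation}
Along a subsequence $x_k+r_kz_k$ tends to some $z_\infty\in\pa D$. The integrands are bounded by
$(2|w|)^\theta$. So in both $I_k(z_k)$ and $I_k(z_k')$ the measure may be replaced by
$\mu=\mu_{z_\infty}$, with an error tending to zero. By \eqref{eqflat}, for $\mu$-almost every
$w$ and large $k$, the jumps $w$ from $z_k$ and $z_k'$ are not interrupted, and their end points
stay away from $\pa D_k$.

\emph{Step 3: compactness.} The $v_k$ are asymptotically equicontinuous on $\bar D_k$. This is
clear if $m=0$. If $m>0$, by Proposition \ref{propequi} it suffices to consider points
$z_k,z_k'\in\pa D_k$ with $|z_k-z_k'|\to0$.

In case (i) the values of $v_k$ at $z_k$ and $z_k'$ equal its values at two points of
$\{d_{D_k}\ge m/2\}$ whose distance tends to zero. So Proposition \ref{propequi} (i) applies. In
case (ii) the same proposition gives $v_k(z_k+w)-v_k(z_k'+w)\to0$ for $\mu$-almost every $w$.
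Then \eqref{eqI} yields
\[
\mu\{m<|w|\le M\}\,\limsup_{k\to\infty}|v_k(z_k)-v_k(z_k')|\le CM^{-\ga},
\]
and we let $M\to\infty$.

By the Arzel\`a--Ascoli argument, there are a subsequence and a uniformly continuous function $v$
on $\bar O$ such that $v_k(a_k)\to v(a)$ whenever $\bar D_k\ni a_k\to a$. This function is not
constant, and $|v(x)-v(y)|\le(|x-y|+m)^\theta$.

\emph{Step 4: the limit problem.} Fix $x\in O$ and drive the stopped motions in $D_k$ and in $O$
by the same $Z$. If $O$ is a half-space, then almost surely the path before the exit from $O$ lies
in a compact convex subset of $O$, and the exit jump lands outside $\bar O$. Hence the exit times
from $D_k$ and from $O$ coincide for large $k$, and the exit points converge. If $O=\R^d$, the
exit times tend to infinity. In both cases dominated convergence in \eqref{eqmart} gives $Av=0$ in
$O$.

Let $O$ be a half-space. In case (i), $v$ satisfies condition (a) of Proposition \ref{propliou} if
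$m=0$, and condition (b) if $m>0$. In case (ii), apply \eqref{eqI} with $z_k\to z$ and
$z_k'\to z+\eta$, and then let $M\to\infty$. This gives condition (c). So in every case $v$ is
constant, a contradiction.
\end{proof}

\subsection{Convergence of the walks}

For uniformly bounded functions $v_k$ on $\bar D$, the upper relaxed limit
\[
\bar v(x)=\limsup_{k\to\infty,\ y\to x}v_k(y)
\]
is upper semicontinuous. The next statement is what remains of the wall law in the limit. It concerns
the inequality
\begin{equation}
\label{eqtouch}
\bar v(x)\le\bar v(z)+C_1|x-z|^\theta-c_2\,\rho(x)^q,\quad x\in\bar D.
\end{equation}

\begin{prop}
\label{propwall}
Let $\ep_k\to0$, let $v_k$ be uniformly bounded Borel functions, and let $z\in\pa D$. Suppose that
$A_{\ep_k}v_k(x_k)$ is bounded below along every subsequence for which $x_k\to z$ and
$v_k(x_k)\to\bar v(z)$.

(i) Assume (L), and let $p_+<q<\theta<\min(1,\be,\ga)$. Then \eqref{eqtouch} cannot hold with
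$C_1,c_2>0$.

(ii) Assume that the wall is heavy and $\ga<\theta<p_-$. If \eqref{eqtouch} holds with $C_1>0$ and
$c_2=0$, then $N\bar v(z)\ge0$.
\end{prop}

In (ii) the positive part of the integrand of $N\bar v(z)$ is integrable by \eqref{eqtouch}.

\begin{proof}
In case (i) put $\Psi_k=(C_1+1)|\cdot-z|^\theta-c_2V_{\ep_k}$. In case (ii) take $q\in(\ga,\theta)$
and put $\Psi_k=(C_1+1)|\cdot-z|^\theta+\tilde V_{\ep_k}$. In both cases $\Psi_k$ converges uniformly
to a continuous function $\Psi$, and $\bar v-\Psi$ has a strict global maximum at $z$.

Pass to a subsequence along which $v_k(y_k)\to\bar v(z)$ for some $y_k\to z$. Choose $x_k$ at which
$v_k-\Psi_k$ is within $\ep_k^\be$ of its supremum. Every limit point of $x_k$ maximizes
$\bar v-\Psi$, so $x_k\to z$ and $v_k(x_k)\to\bar v(z)$. By the choice of $x_k$,
\begin{equation}
\label{eqmax}
v_k(y)-v_k(x_k)\le\Psi_k(y)-\Psi_k(x_k)+\ep_k^\be,\quad y\in\bar D.
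\end{equation}
Thus $A_{\ep_k}v_k(x_k)\le A_{\ep_k}\Psi_k(x_k)+1$. If $x_k\in D$, Proposition \ref{proplyap} gives
\begin{equation}
\label{eqblow}
A_{\ep_k}\Psi_k(x_k)\le C+C(\rho(x_k)+\ep_k)^{\theta-\be}-c(\rho(x_k)+\ep_k)^{q-\be}.
\end{equation}
The right-hand side tends to $-\infty$, because $q<\theta$.

In case (i), condition (L) gives $A_\ep|\cdot-z|^\theta\le C\ep^{\theta-\be}$ on $\pa D$. So
\eqref{eqblow} holds for $x_k\in\pa D$ as well, and we have a contradiction.

In case (ii) we conclude that $x_k\in\pa D$ for large $k$. Put
$\mu^k=\ep_k^{-\ga}G_{x_k}(\cdot/\ep_k)$. Then
\[
\int[v_k(R(x_k,w))-v_k(x_k)]\,\mu^k(dw)=\ep_k^{\be-\ga}A_{\ep_k}v_k(x_k)
\]
has a non-negative lower limit. Fix $s\in(0,1)$. By \eqref{eqmax}, for $|w|\le s$ the integrand is at
most $C(|w|^q+\ep_k^q)$. This part of the integral is therefore at most
$C(s^{q-\ga}+\ep_k^{q-\ga})$. On $\{|w|>s\}$ the measures $\mu^k$ converge weakly to $\mu_z$, and $R$
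is continuous at $(z,w)$ for $\mu_z$-almost every $w$. By the Skorokhod representation and Fatou's
lemma, the upper limit of this part is at most $N_s\bar v(z)$. Hence
$N_s\bar v(z)\ge-Cs^{q-\ga}$, and we let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain} under (L) and for heavy walls]
\emph{Step 1: convergence of resolvents.} Let $u\in\DD$ be any solution of $\la u-Au=h$. One exists by
Proposition \ref{propexist}. Decreasing its H\"older exponent $\theta$ if necessary, we fix $\theta$
(and $q$ under (L)) as in Proposition \ref{propwall}. Let $u_\ep=(\la-A_\ep)^{-1}h$. Then
$\|u_\ep\|\le\|h\|/\la$ and $\|A_\ep u_\ep\|\le2\|h\|$. We claim that
\begin{equation}
\label{eqres}
\|u_\ep-u\|\to0.
\end{equation}
Since $h$ may be replaced by $-h$, it suffices to prove that $\bar u\le u$ for the upper relaxed limit
$\bar u$ of any sequence $u_{\ep_k}$ with $\ep_k\to0$.

Let $x\in D$ and $r<d_D(x)$, and let $T$ be the first time that $|Z^\ep|\ge r$. For $x'$ near $x$, the
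strong Markov property of the jump process generated by $A_\ep$ gives
\[
u_\ep(x')=\E\Big[e^{-\la T}u_\ep\big(R(x'+Z^\ep_{T-},Z^\ep_T-Z^\ep_{T-})\big)
+\int_0^Te^{-\la s}h(x'+Z^\ep_s)\,ds\Big].
\]
Almost surely $T_r=T_{r+}$, by scaling. By the compensation formula, almost surely no jump of $Z$ begins
or ends on the sphere of radius $r$, and no jump of $x+Z$ from a point of $D$ is a discontinuity point of
$R$. So the exit time and the interrupted exit point are almost surely continuous functions of the starting
point and of the path. Since $Z^\ep\Rightarrow Z$, Fatou's lemma yields
\[
\bar u(x)\le\E\Big[e^{-\la T_r}\bar u(X^x_{T_r})+\int_0^{T_r}e^{-\la s}h(x+Z_s)\,ds\Big].
\]
For $u$ this holds with equality. Hence $\psi=(\bar u-u)_+$ satisfies
\begin{equation}
\label{eqsub}
\psi(x)\le\E[e^{-\la T_r}\psi(X^x_{T_r})],\quad r<d_D(x).
\end{equation}
Suppose that $S=\max\psi>0$. By \eqref{eqsub}, $\psi<S$ in $D$, so the maximum is attained at some
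$z\in\pa D$. Consequently
\[
\bar u(x)\le u(x)+\psi(x)\le\bar u(z)+C_1|x-z|^\theta-(S-\psi(x)).
\]

If the wall is heavy, Proposition \ref{propwall} (ii) and $Nu=0$ give $N(\bar u-u)(z)\ge0$. This is
impossible, since the integrand is non-positive, and is negative whenever $R(z,w)\in D$.

Under (L), choose $c_2>0$ such that $\psi+c_2\rho^q\le S$ on $\{\rho\ge r_0\}$. By \eqref{eqsub},
\eqref{eqDynkin} and Proposition \ref{proplyap} (ii) with $\ep=0$, the function $\psi+c_2\rho^q$ cannot
attain its maximum in $\{0<\rho<r_0\}$. Therefore
\begin{equation}
\label{eqHopf}
S-\psi\ge c_2\rho^q\quad\text{on }\bar D.
\end{equation}
This contradicts Proposition \ref{propwall} (i), and \eqref{eqres} is proved.

In particular, the solution in $\DD$ is unique. We denote it by $U_\la h$. Together with Proposition
\ref{propexist} this proves (i). By \eqref{eqres}, $\la U_\la$ is a positive operator that preserves
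constants.

\emph{Step 2: density of $\DD$.} Let $h$ be Lipschitz and $\la_k\to\infty$. We show that
$\la_kU_{\la_k}h\to h$ uniformly. By \eqref{eqDir}, the convergence is locally uniform in $D$. Using
\eqref{eqres}, choose $\ep_k\to0$ so that $v_k=\la_k(\la_k-A_{\ep_k})^{-1}h$ satisfies
$\|v_k-\la_kU_{\la_k}h\|\to0$. Then $\bar v=h$ in $D$.

Suppose that $\bar v-h$ has a positive maximum $S$, attained at $z\in\pa D$. Since
$A_{\ep_k}v_k=\la_k(v_k-h)$, the assumption of Proposition \ref{propwall} holds at $z$. Also
\[
\bar v(x)\le\bar v(z)+C_1|x-z|^\theta-S\,\1_D(x).
\]
Under (L) this contradicts part (i) of that proposition. For a heavy wall it gives $N\bar v(z)=-\infty$,
because $\mu_z\{w:R(z,w)\in D\}=\infty$, and this contradicts part (ii). So $\bar v\le h$. The same argument
for $-h$ completes the step.

\emph{Step 3: conclusion.} By the Hille--Yosida theorem, $(A,\DD)$ generates a conservative Feller semigroup.
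For $u\in\DD$ and $h=\la u-Au$, \eqref{eqres} gives $u_\ep\to u$ and $A_\ep u_\ep\to Au$ uniformly on $\bar D$.
Such an approximation of a Feller generator by the discrete generators of Markov chains implies convergence of
the chains in $J_1$, whenever the initial laws converge \cite[Theorems 1.6.5 and 4.2.12]{EK}. This proves (iii).

Finally, take $q\in(p_+,1\wedge\be)$ and sum the inequality of Proposition \ref{proplyap} (iii) along the walk.
This gives
\begin{equation}
\label{eqocc}
\ep^\be\,\E\sum_{k\le t\ep^{-\be}}(\rho(S_k^\ep)+\ep)^{q-\be}\le C(1+t).
\end{equation}
Hence $\E\int_0^t(\rho(\Xi_s)+\eta)^{q-\be}ds\le C(1+t)$ for every $\eta>0$. Letting $\eta\to0$ shows that $\Xi$
spends zero time on $\pa D$.
\end{proof}

\subsection{The case $\ga=\be/2$}

It remains to prove Theorem \ref{thmain} for symmetric $Z$ under (P$_p$), where $p=\be/2$. The proof just given
applies, with $p<\theta<1\wedge\be$, once \eqref{eqHopf} and Proposition \ref{propwall} (i) are established with
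$q=p$.

We begin with \eqref{eqHopf}. Let $x=z+rn$, where $r=d_D(x)$, $z\in\pa D$ and $n=n(z)$. Put $l(y)=(r+(y,n))_+$.
Since $D$ is of class $C^{1,\ka}$, the definition of $\rho$ gives
\[
|\nabla^j(\rho(x+\cdot)-l)|\le Cr^{1+\ka-j}\quad\text{on }\{|y|\le r/2\},\quad j=0,1,2.
\]
For $|y|>r/2$ we have $|\rho(R(x,y))-l(y)|\le C|y|^{1+\ka}$. For an uninterrupted jump this follows from
\eqref{eqflat} for $\rho$. If the jump is stopped at $x+ty$ with $t\le1$, then $t|y|\ge r$, and \eqref{eqflat} gives
$r+t(y,n)\le C(t|y|)^{1+\ka}$. Dividing by $t$, we get $l(y)\le C|y|^{1+\ka}$, as required.

We have $L[l^p](0)=0$ by Proposition \ref{propline}, and $|s^p-t^p|\le|s-t|^p$ for $s,t\ge0$. So \eqref{eqtails} and
\eqref{eqscale} give $|A\rho^p|\le C\rho^{(1+\ka)p-\be}$. Take $q'$ with $p<q'<\min((1+\ka)p,1)$. By Proposition
\ref{proplyap} (ii), $A(\rho^p+\rho^{q'})>0$ near $\pa D$. Using $\rho^p+\rho^{q'}$ in place of $\rho^q$ in the proof of
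\eqref{eqHopf}, we obtain $S-\psi\ge c_2\rho^p$.

Now suppose that \eqref{eqtouch} holds with $q=p$ and $c_2>0$. With a smaller constant it then holds for some
$q\in(p,\theta)$. Use the corresponding functions $\Psi_k$ from the proof of Proposition \ref{propwall} (i). By
\eqref{eqblow}, $x_k\in\pa D$ for large $k$. Since $V_\ep$ is minimal on $\pa D$,
\[
\Psi_k(R(x_k,w))-\Psi_k(x_k)\le(C_1+1)|w|^\theta.
\]
The proof of Proposition \ref{propwall} (ii) now gives $N\bar v(z)\ge0$. On the other hand,
$\int\rho^p(R(z,w))\,\mu_z(dw)=\infty$ because $\ga=p$, so \eqref{eqtouch} with $q=p$ gives $N\bar v(z)=-\infty$. This
contradiction completes the proof of Theorem \ref{thmain}. \qed

\subsection{Kinetic equations and CTRW}

Let $F$ be a probability density on $\R^d$ such that
\[
|v|^{d+\be}F(v)-a(v/|v|)/\Gamma(1+\be)\to0,\quad|v|\to\infty.
\]
Assume that $F$ is even if $\be=1$ and centered if $\be>1$. For $z\in\pa D$ let $g_z$ be a probability density on
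$\{v:(v,n(z))>0\}$, measurable in $z$. Consider the kinetic equation
\begin{equation}
\label{eqkin}
\ep^\be\pa_tf_\ep+\ep(v,\nabla_x)f_\ep=F(v)\int f_\ep(t,x,v')\,dv'-f_\ep,\quad x\in D,
\end{equation}
with the diffusive boundary condition
\begin{equation}
\label{eqkinbc}
(v,n(z))f_\ep(t,z,v)=g_z(v)\int_{(v',n(z))<0}|(v',n(z))|\,f_\ep(t,z,v')\,dv'
\end{equation}
for $(v,n(z))>0$. By the solution we mean the law of the particle that these equations describe. It moves with velocity
$\ep^{1-\be}v$. The variable $v$ is resampled from $F$ at rate $\ep^{-\be}$, and from $g_z$ when the particle hits the wall
at $z$.

Let $\zeta$ be a standard exponential variable, and let $V$ and $V_z$ be independent of $\zeta$ with densities $F$ and
$g_z$. Since $\E\zeta^\be=\Gamma(1+\be)$, the vector $Y=\zeta V$ satisfies \eqref{eqattr}. Let $G_z$ be the law of
$\zeta V_z$.

\begin{theorem}
\label{thkin}
Suppose that $G_z$ is a light or a heavy wall law. Let the initial law of the particle be any probability measure on
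$D\times\R^d$ not depending on $\ep$, and let $\Xi_0$ have its spatial marginal as law. Then the finite-dimensional
distributions of the position of the particle converge to those of $\Xi$. In particular, $\int f_\ep(t,\cdot,v)\,dv$
converges weakly to the law of $\Xi_t$ for every $t\ge0$. This applies in the following two cases.

(i) Let $D$ be any bounded $C^{1,\ka}$ domain and $\be\in(1,2)$. Let $g_z(v)$ be proportional to $(v,n(z))_+F(v)$, as in
\cite{CMP1}, \cite{CMP2}. Then $\Xi$ is generated by $(A,\DD_\mu)$, with $\ga=\be-1$ and the boundary condition
\[
\int[u(R(z,w))-u(z)]\,(w,n(z))_+\,\nu(dw)=0,\quad z\in\pa D.
\]

(ii) Let $D$ be any bounded $C^1$ domain and $\be\in(0,2)$. Let $g_z(v)$ be proportional to $(v,n(z))_+e^{-|v|^2/2}$. Then
$\Xi$ is generated by $(A,\DD_\star)$.
\end{theorem}

\begin{proof}
By the lack of memory of the exponential law, the positions of the particle at the successive changes of velocity form the
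interrupted walk $S^\ep_k$. The initial flight, which ends at $S_0^\ep$, has length and duration tending to zero in
probability. The flight from $S^\ep_{k-1}$ to $S^\ep_k$ lasts at most $\ep^\be\zeta_k$, with equality unless
$S^\ep_k\in\pa D$. Here the $\zeta_k$ are independent standard exponential variables. By \eqref{eqocc}, for every $M$,
\[
\ep^\be\,\E\sum_{1\le k\le s\ep^{-\be}}\zeta_k\1_{S_k^\ep\in\pa D}
\le CM(1+s)\ep^{\be-q}+s\,\E[\zeta;\ \zeta>M].
\]
So, by the law of large numbers, the total duration of the first $[s\ep^{-\be}]$ flights tends to $s$ in probability. At time
$t>0$ the particle therefore lies, with probability tending to one, on a segment $[S^\ep_k,S^\ep_{k+1}]$ with
$\ep^\be k\to t$ in probability. A Feller process is almost surely continuous at a fixed time, so the convergence follows from
Theorem \ref{thmain} (iii).

In case (ii), conditions \eqref{eqnondeg} and (L) are immediate. In case (i) the normalizing factor of $g_z$ is a positive
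Lipschitz function of $n(z)$. Hence \eqref{eqnondeg} and (P$_{\be-1}$) hold, with $\mu_z(dw)$ proportional to
$(w,n(z))_+\nu(dw)$. This wall is heavy, because $\be-1<p_-$ by \eqref{eqp}.
\end{proof}

Theorem \ref{thmain} also gives the limit of the interrupted CTRW. Let the walker wait a time $\ep^{\be/\al}J_k$ before its
$k$th step. Here $\al\in(0,1)$, the $J_k$ are positive i.i.d. variables independent of the walk, and
$k^{-1/\al}(J_1+\dots+J_k)$ converges to the law with Laplace transform $e^{-s^\al}$. The number of steps up to time $t$,
multiplied by $\ep^\be$, converges to the inverse $\al$-stable subordinator $E_t$ (see \cite{MS}). Since $E$ is independent of
$\Xi$, the finite-dimensional distributions of the walker converge to those of $\Xi_{E_t}$. By the subordination principle
\cite{BM}, for $u_0\in\DD$ the function $u(t,x)=\E_xu_0(\Xi_{E_t})$ solves
\[
D^\al_{0+\star}u=Au,\qquad u(t,\cdot)\in\DD,\qquad u(0,\cdot)=u_0,
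\]
where $D^\al_{0+\star}$ is the Caputo derivative in time.

\section{Appendix}

We prove here the two properties of the map $R$ used above. For $x\in\bar D$ consider the radial projection
$y\mapsto e=(y-x)/|y-x|$ from $\pa D\setminus\{x\}$ to the unit sphere. It is of class $C^1$, and its Jacobian is
\begin{equation}
\label{eqjac}
|(e,n(y))|\,|y-x|^{1-d}.
\end{equation}

\begin{prop}
\label{propcont}
For every $x\in\bar D$, the map $R:\bar D\times\R^d\to\bar D$ is continuous at $(x,y)$ for $y=0$ and for almost every $y$.
\end{prop}

\begin{proof}
Continuity at $y=0$ is clear. By \eqref{eqjac} and the area formula, for almost every $e$ the ray from $x$ in the direction $e$
meets $\pa D\setminus\{x\}$ only transversally. If $x\in\pa D$, we may also assume that $(e,n(x))\ne0$. We check that $\ell$ is
continuous at such a pair $(x,e)$.

Just beyond $\ell(x,e)$ the ray lies outside $\bar D$. This gives upper semicontinuity. If $t<\ell(x,e)$, the segment $(x,x+te]$
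lies in $D$, and so do all nearby segments starting in $\bar D$. For $x\in D$ this follows by compactness. For $x\in\pa D$ we have
$(e,n(x))>0$, and we use \eqref{eqflat} for a short initial piece and compactness for the rest. This gives lower semicontinuity.
\end{proof}

\begin{prop}
\label{proptail}
Assume (P$_\ga$), and let $\ga<\theta<1$ and $\sigma=\min(\ga/3,\ka/6)$. Let $r>0$ be small, and let $f$ be a Borel function on
$\bar D$ with $|f(x)-f(y)|\le(|x-y|+r)^\theta$. Then, for $z,z'\in\pa D$ with $|z-z'|\le r$ and for $s\ge r$,
\[
|N_sf(z)-N_sf(z')|\le C(r^\theta s^{-\ga}+r^\sigma),
\]
where $C$ does not depend on $f,z,z',r,s$.
\end{prop}

\begin{proof}
Put $\eta=r^{\ka/3}$. Call a direction $e$ \emph{bad} if, for $x=z$ or $x=z'$, the closed ray from $x$ in the direction $e$
contains a point $y\in\pa D$ with $|(e,n(y))|<\eta$. For distinct $x,y\in\pa D$, \eqref{eqflat} gives
$|(y-x,n(y))|\le C|y-x|^{1+\ka}$. By \eqref{eqjac} and the area formula, the set of bad directions has measure at most
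\[
C\eta+\sum_{x=z,z'}\int_{\pa D}\min(\eta,C|y-x|^\ka)\,|y-x|^{1-d}\,dS(y)
\le C\eta^{1/2}=Cr^{\ka/6}.
\]
The integrands of $N_sf(z)$ and $N_sf(z')$ are bounded by $C\min(|w|,1)^\theta$, and
$\int_0^\infty\min(t,1)^\theta t^{-1-\ga}dt<\infty$. So discarding the bad directions and replacing $\mu_{z'}$ by $\mu_z$ causes an
error of at most $Cr^{\ka/6}$.

Let $e$ be a remaining direction with $(e,n(z))>0$. Since $|n(z)-n(z')|\le Cr^\ka<\eta$, both $(e,n(z))$ and $(e,n(z'))$ are at
least $\eta$. By \eqref{eqflat}, the lengths $\ell=\ell(z,e)$ and $\ell'=\ell(z',e)$ exceed $c\eta^{1/\ka}=cr^{1/3}$.

We claim that $|\ell-\ell'|\le2r/\eta$. Let $y=z+\ell e$, so that $(e,n(y))\le-\eta$. The point $x=z'+(\ell+2r/\eta)e$ satisfies
$(x-y,n(y))\le-r$ and $|x-y|\le3r/\eta$. Hence
\[
d_D(x)\le-r+C(r/\eta)^{1+\ka}\le-r+Cr\eta<0.
\]
Thus $\ell'\le\ell+2r/\eta$, and the claim follows by symmetry.

Consequently $|R(z,te)-R(z',te)|$ is at most $r$ for $t\le cr^{1/3}$, and at most $3r^{2/3}$ for all $t$. The remaining directions
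therefore contribute at most
\[
Cr^\theta s^{-\ga}+Cr^{2\theta/3}r^{-\ga/3}\le Cr^\theta s^{-\ga}+Cr^{\ga/3}.
\qedhere
\]
\end{proof}

\end{document}
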